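\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,algorithm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\adwords}{\textsf{AdWords}}
\newcommand{\sadwords}{\textsf{Stochastic AdWords}}
\newcommand{\alg}{\textsf{Rerouting}}
\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Fo}{F_{-i}}

\title{How to Allocate Random Impressions when Bids Are Not Small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the AdWords problem when impressions are drawn independently from a known distribution and a single bid may be as large as the whole budget.
The best competitive ratio known for this problem is $0.6338$, due to Chen, Huang, and Sun (FOCS 2024), which exceeds $1-\frac1e$ by less than $0.002$.

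We give a polynomial-time algorithm that is $0.655$-competitive under Poisson arrivals and $(0.655-o(1))$-competitive under i.i.d.\ arrivals.
The guarantee holds against the optimal fractional allocation in hindsight.
Our main tool is a stationary birth-death process, driven by one independent clock per advertiser, that reproduces the hindsight optimum on average.
Stopping the clock of an advertiser diverts impressions away from it, while every other advertiser stays within its budget in expectation over its own clock.
This serves as a partial substitute for the Poisson--exponential duality of D\"utting, Feldman, and Molina (2026), which concerns matchings and does not cover budget-additive valuations.
\end{abstract}

\section{Introduction}

\adwords, introduced by Mehta et al.~\cite{MSVV07}, is one of the basic models of online resource allocation.
A platform knows a set of advertisers and their budgets.
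Impressions show up one at a time, each carrying a bid from every advertiser, and the platform has to assign each impression on the spot.
An advertiser pays the sum of its bids on the impressions it receives, up to its budget.
When bids are small compared with budgets, the optimal competitive ratio is $1-\frac1e$ for adversarial arrivals~\cite{MSVV07} and tends to $1$ for stochastic arrivals~\cite{DH09,DSA12,DJSW19}.

Much less is known without the small-bid assumption.
For i.i.d.\ impressions, the greedy algorithm is $(1-\frac1e)$-competitive~\cite{DJSW19}, and Devanur et al.~\cite{DSA12} asked whether this ratio can be beaten.
Twelve years later, Chen et al.~\cite{CHS24} obtained $0.6338$ for known distributions.
In contrast, the matching counterparts of the problem have recently been solved.
The optimal ratio is $1-e^{1-e}\approx0.8206$ both for unweighted matching~\cite{CGPV25,DFM26} and for edge-weighted matching with free disposal~\cite{AA26}.
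These results, however, need each offline vertex to draw its value from a single impression.
The following example shows what goes wrong otherwise.

\begin{center}
\fcolorbox{lightgray}{lightgray}{\parbox{0.95\textwidth}{%
\textbf{Example (Mixed Bids).~}
Suppose that, with probability $\alpha$, the hindsight optimum fills the unit budget of an advertiser with one impression, and otherwise it fills the budget with many tiny ones.
Imitating the optimum independently for each impression earns $1-\alpha e^{-\alpha}$.
Keeping only the largest bid and running the optimal matching algorithm guarantees $(1-e^{1-e})\alpha$.
At $\alpha=0.78$, both quantities are below $0.643$.}}
\end{center}

\paragraph{The Model.}
An instance of \sadwords\ consists of a finite set $I$ of advertisers with budgets $B_i>0$, a finite set $J$ of impression types, and bids $b_{ij}\ge0$.
We truncate bids so that $b_{ij}\le B_i$, which changes no payment, and call $c_{ij}=b_{ij}/B_i\in[0,1]$ the \emph{size} of type $j$ for advertiser $i$.
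If the impressions assigned to $i$ have total size $Y_i$, then $i$ pays $B_i\min\{1,Y_i\}$.
We consider the two standard arrival models.
\begin{itemize}
\item Poisson arrivals: Impressions of type $j$ arrive during $[0,1]$ according to a Poisson process of known rate $\lambda_j$, independently across types.
\item I.i.d.\ arrivals: A known number $n$ of impressions arrive, with types drawn independently from a known distribution.
\end{itemize}

Is there an algorithm that gains from large and small bids at the same time?

\subsection{Our Results and Techniques}

We design an algorithm, called \alg, that works in two phases.
In the first half of the horizon it imitates the hindsight optimum, and it flags some of the advertisers that receive a large bid.
In the second half it diverts impressions from flagged advertisers to unflagged ones.

\begin{theorem}\label{th:poisson}
\alg\ is $0.655$-competitive for \sadwords\ with arbitrary bids under Poisson arrivals.
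Its expected running time is polynomial in the size of the instance and in $\sum_j\lambda_j$.
\end{theorem}

\begin{theorem}\label{th:iid}
There is a $(0.655-3n^{-1/3})$-competitive algorithm for \sadwords\ with arbitrary bids and $n$ i.i.d.\ arrivals.
Its expected running time is polynomial in the size of the instance and in $n$.
\end{theorem}

Both ratios hold against the best \emph{fractional} allocation in hindsight.
To our knowledge, they are the first improvement on the $0.6338$ of Chen et al.~\cite{CHS24} in these models.
The advantage over $1-\frac1e$ grows from about $0.0017$ to more than $0.022$.

\paragraph{Our Techniques (Full Bids).}
To beat $1-\frac1e$, advertisers with budget left must receive impressions faster than they do on average in the hindsight optimum.
For matchings, D\"utting et al.~\cite{DFM26} showed that this is always possible, by rewriting the hindsight optimum in terms of one independent random variable per offline vertex.
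We take from them the plan of finding such a representation and coupling it with the state of the algorithm.
Our representation is a different one, and it applies to any rule for allocating impressions in hindsight.

We simulate a pool that impressions enter at their arrival rates and leave at rate $1$, so that the pool always looks like a fresh realization of the instance.
An impression that leaves is labeled with the advertiser that the optimum of the current pool gives it to.
Since an advertiser holds at most one full bid at a time, these departures can be triggered by a unit-rate Poisson clock that belongs to the advertiser.
The clocks are independent of one another and of the supply of impressions.
Hence, we may condition on them in any way we like and still obtain a feasible allocation.
We stop the clocks of the flagged advertisers.

\paragraph{Our Techniques (General Bids).}
With bids of all sizes, the clock of an advertiser accounts for a $c$ fraction of the departures of its impressions of size $c$.
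The budget constraint says exactly that a clock of rate $1$ suffices.
Stopping other clocks may change the mix of sizes that an advertiser receives in an arbitrary way.
We show that it cannot change the total, once we pad the allocation with dummy impressions and average over the advertiser's own clock.
Thus, whatever an advertiser gives up when it is flagged, it gets back when it is unflagged, for every realization of the other flags.
This gain is large when most bids are close to the budget.
In the opposite case, the advertiser benefits from the fact that smaller bids add up.
A single parameter governs the trade-off.

\paragraph{What Remains Open.}
We do not determine the optimal ratio.
It lies between $0.655$ and the upper bound $1-e^{1-e}$ inherited from matching~\cite{CGPV25}.
The result of Chen et al.~\cite{CHS24} also covers non-identical distributions, and ours does not.

\subsection{Other Related Works}

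Online bipartite matching goes back to Karp et al.~\cite{KVV90}.
Feldman et al.~\cite{FMMM09} were the first to beat $1-\frac1e$ with a known distribution.
Manshadi et al.~\cite{MGS12} guided online decisions with statistics of the offline optimum, as our first phase does; see also~\cite{TWW22,KMPS26}.
Huang and Shu~\cite{HS21} developed the Poisson formulation.
Following D\"utting et al.~\cite{DFM26}, Xu~\cite{Xu26} proved their identity by optional stopping, and Afshinmehr and Ashuri~\cite{AA26} and Feldman and Molina~\cite{FM26} applied it to edge weights.
Fixing the randomness of all offline agents but one, as we do, is familiar from the analysis of Devanur et al.~\cite{DJK13}.

For adversarial arrivals and arbitrary bids, Huang et al.~\cite{HZZ20} beat the greedy ratio of $\frac12$, and Huang et al.~\cite{HPYZ26} obtained $0.530$.
Panigrahi and Zhang~\cite{PZ26} showed that $1-\frac1e$ is unattainable in that setting.
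For general valuations with diminishing returns and i.i.d.\ items, Kapralov et al.~\cite{KPV13} showed that $1-\frac1e$ is the best ratio in polynomial time unless $\mathsf{NP}=\mathsf{RP}$.

\section{Preliminaries}\label{sec:prelim}

We work with Poisson arrivals until Appendix~\ref{app:iid}.
A \emph{sample} is a random multiset $S$ of impressions whose type counts $N_j(S)$ are independent Poisson variables with means $\lambda_j$.
For any multiset $S$, consider the following linear program.
\begin{align*}
\max:\quad&\textstyle\sum_{i\in I}B_i\sum_{j\in J}c_{ij}z_{ij}\\
\text{s.t.}\quad&\textstyle\sum_{i\in I}z_{ij}\le N_j(S)&&\forall j\in J\\
&\textstyle\sum_{j\in J}c_{ij}z_{ij}\le1&&\forall i\in I\\
&z_{ij}\ge0&&\forall i\in I,\ j\in J
\end{align*}
Let $z(S)$ be the optimal solution returned by a fixed polynomial-time solver.
For a type $j$ present in $S$, let $x_{ij}(S)=z_{ij}(S)/N_j(S)$.
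Our benchmark $\OPT$ is the expected optimal value for a sample, which is at least the expected revenue of the best integral allocation.
An algorithm is $\Gamma$-competitive if its expected revenue is at least $\Gamma\cdot\OPT$ on every instance.

It is convenient to fill up every budget.
We add a \emph{dummy} type $\bot$ with $c_{i\bot}=1$ and let $z_{i\bot}(S)=1-\sum_{j\in J}c_{ij}z_{ij}(S)$.
Dummies earn nothing.
From now on, sums over $j$ range over $J\cup\{\bot\}$, so that
\begin{equation}\label{eq:full}
\textstyle\sum_jc_{ij}z_{ij}(S)=1\qquad\text{for all $i$ and $S$.}
\end{equation}
Let $m(c)=\min\{c,1-c\}$.
With $S$ a sample, define
\[
y_{ij}=\E[z_{ij}(S)],\qquad \varepsilon_i=y_{i\bot},\qquad u_i=\textstyle\sum_jm(c_{ij})\,y_{ij}.
\]
Thus $\OPT=\sum_iB_i(1-\varepsilon_i)$.
The parameter $u_i\in[0,1]$ is $0$ if all sizes are $1$, and it is $1$ if the budget is always filled by sizes of at most $\frac12$.

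We use two textbook facts about Poisson processes~\cite{LP17}.
First, marking the points independently splits a Poisson process into independent Poisson processes.
Second, a Poisson process $P$ of intensity $\mu$ satisfies the Mecke equation $\E\sum_{v\in P}f(v,P)=\int\E[f(v,P+v)]\,\mu(dv)$ for every $f\ge0$.

\subsection{Rerouting Algorithm and Some Basic Properties}

Fix the constants
\[
\tau=\ln2,\qquad\eta=\frac1{1+\tau}=0.5906\ldots,\qquad s=\eta\tau=1-\eta=0.4093\ldots.
\]
The algorithm repeatedly simulates the following process, whose internal time is unrelated to the arrival times.
A \emph{clock} is a finite subset of $[0,\tau]$, whose elements are called \emph{rings}.
A clock is \emph{silent} if it is empty.

\begin{definition}[Pool Process]\label{def:pool}
Suppose we are given a clock for each advertiser.
Draw impressions $(j,t)$ from a Poisson process on $J\times[-1,\tau]$ with rate $\lambda_j$ for type $j$.
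Those with $t\le0$ form the initial pool $S_0$, and each of the others joins the pool at its time $t$.
While the pool is $S$, it evolves as follows.
\begin{enumerate}
\item Each impression of type $j$ leaves with label $i$ at rate $(1-c_{ij})x_{ij}(S)$, and leaves without a label at rate $1-\sum_ix_{ij}(S)$.
\item When the clock of $i$ rings, choose $j\in J\cup\{\bot\}$ with probability $c_{ij}z_{ij}(S)$.
If $j\in J$, a uniformly random impression of type $j$ leaves with label $i$.
If $j=\bot$, create a dummy with label $i$.
\item At time $\tau$, each remaining impression of type $j$ gets label $i$ with probability $x_{ij}(S)$, and no label with the remaining probability.
For each $i$, create a dummy with label $i$ with probability $z_{i\bot}(S)$.
\end{enumerate}
Let $S_t$ be the pool at time $t$, and let $M_{ij}$ be the number of impressions of type $j\in J\cup\{\bot\}$ with label $i$.
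\end{definition}

The second rule is well defined by \eqref{eq:full}.
Dummies never enter the pool.

Before any arrival, the algorithm declares each advertiser \emph{eligible} or \emph{ineligible} for a flag, as explained in Section~\ref{sec:account}.
Let $h(c)=2-1/c$ for $c>\frac12$, and $h(c)=0$ otherwise.
Note that $0\le h(c)\le c$.
Define
\[
\pi_i=\begin{cases}\sum_jh(c_{ij})\,y_{ij}&\text{if $i$ is eligible,}\\0&\text{otherwise,}\end{cases}
\qquad p_i=e^{-\pi_i/2},\qquad q_i=1-p_i.
\]
By \eqref{eq:full} we have $\pi_i\le1$, and hence $q_i<\frac12$.

\begin{algorithm}[ht]
\caption{The \alg\ Algorithm}
\textbf{Phase 1}, during $[0,\frac12]$:
\begin{itemize}
\item When an impression of type $j$ arrives, draw a fresh sample $S$ and assign the impression to $i$ with probability $x_{ij}(S+j)$. With the remaining probability, discard it.
\item Each advertiser $i$ also receives dummies from a private Poisson process of rate $\varepsilon_i$.
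\item Whenever an eligible advertiser receives an impression or a dummy of size $c$, flag the advertiser with probability $h(c)$.
\end{itemize}
\textbf{Phase 2}, during $(\frac12,1]$. When an impression of type $j$ arrives, use fresh randomness as follows.
\begin{itemize}
\item Give each flagged advertiser a silent clock.
Give each unflagged advertiser $i$ a silent clock with probability $(\frac12-q_i)/p_i$, and otherwise a unit-rate Poisson process on $[0,\tau]$ conditioned on being nonempty.
\item Run the pool process with one extra impression $(j,t)$, where $t$ is uniform in $[-1,\tau]$.
\item Assign the arriving impression to the label of the extra one. If there is no label, discard it.
\end{itemize}
\end{algorithm}

Let $F_i\in\{0,1\}$ indicate whether $i$ is flagged at the end of Phase~1.
Let $F$ be the vector of all flags, and let $\Fo$ be the flags of the advertisers other than $i$.
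In what follows, $S_t$ and $M_{ij}$ refer to a run of the pool process with no extra impression, whose clocks are drawn from $F$ as in Phase~2.
For $j\in J\cup\{\bot\}$, define
\[
y_{ij}(F)=\eta\cdot\E[M_{ij}\mid F].
\]
The next four lemmas are proved in Appendix~\ref{app:prelim}.

\begin{lemma}[Rates]\label{lem:rates}
In Phase~1, advertiser $i$ receives type $j\in J\cup\{\bot\}$ according to a Poisson process of rate $y_{ij}$, independently over all pairs $(i,j)$.
The flags are independent, and $\Pr[F_i=1]=q_i$.
Conditioned on all of Phase~1, advertiser $i$ receives the types $j\in J$ in Phase~2 according to independent Poisson processes of rates $y_{ij}(F)$.
\end{lemma}

\begin{lemma}[Stationarity]\label{lem:stationary}
Without conditioning on $F$, the clocks are independent unit-rate Poisson processes, and $S_t$ is distributed as a sample for every $t\in[0,\tau]$.
\end{lemma}

\begin{lemma}[Conservation]\label{lem:conserve}
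For all $i$ and $j$, we have $\E[y_{ij}(F)]=y_{ij}$.
Moreover, for every realization of $\Fo$,
\[
\textstyle\E\big[\sum_jc_{ij}\,y_{ij}(F)\bigm|\Fo\big]=1.
\]
\end{lemma}

The last lemma describes what a flagged advertiser receives.
The pool need not be stationary when a clock is silent, but its law has bounded density with respect to that of a sample.

\begin{lemma}[Silent Clock]\label{lem:silent}
Let $Q_i$ be the event that the clock of $i$ is silent.
If $F_i=1$, then
\[
y_{ij}(F)=\eta\cdot\E\Big[\int_0^\tau(1-c_{ij})z_{ij}(S_t)\,dt+z_{ij}(S_\tau)\Bigm|Q_i,\Fo\Big].
\]
Moreover, $\E[z_{ij}(S_t)\mid Q_i]\le e^t\,y_{ij}$ for all $t\in[0,\tau]$.
\end{lemma}

\subsection{Accounting for One Advertiser}\label{sec:account}

\begin{definition}[Well Classified]
An eligible advertiser $i$ is well classified if $\varepsilon_i\le0.3$ and $u_i\le0.43$.
An ineligible advertiser $i$ is well classified if $\varepsilon_i\ge0.2$ or $u_i\ge0.41$.
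\end{definition}

The algorithm estimates $\varepsilon_i$ and $u_i$ by their empirical means over $10^5$ samples.
It declares $i$ eligible if and only if the estimates are at most $0.25$ and $0.42$, respectively.
Both parameters are expectations of $[0,1]$-valued functions of a sample.
By Hoeffding's inequality, both errors are at most $0.01$, and hence $i$ is well classified, with probability at least $1-4e^{-20}$.
Throughout the analysis, including the lemmas above, we condition on an arbitrary outcome of the classification.

Let $R_i=\E[(1-Y_i)^+]$ be the expected \emph{leftover} of $i$, where $Y_i$ counts real impressions only.

\begin{lemma}\label{lem:account}
\alg\ is $0.655$-competitive if $R_i\le0.3445+0.6555\,\varepsilon_i$ whenever $i$ is well classified.
\end{lemma}
\begin{proof}
A well classified advertiser pays $B_i(1-R_i)\ge0.6555\,B_i(1-\varepsilon_i)$ in expectation.
Multiply by $1-4e^{-20}$ and sum over $i$.
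\end{proof}

In the rest of the analysis we fix an advertiser $i$ and drop the index $i$, except in $F_i$, $\Fo$ and $Q_i$.
We pretend that the advertiser also receives dummies in Phase~2, at rate $y_\bot(F)$.
We write $\kappa=q/p=e^{\pi/2}-1$.

\section{Full Bids: A Warm-up}\label{sec:warm}

Suppose that all sizes of our advertiser equal $1$, and count dummies as if they were real.
If Phase~2 used the same rates as Phase~1, the advertiser would end up empty with probability $1/e\approx0.368$.
The next lemma shows the effect of the clocks.
It makes no assumption on the bids of the other advertisers.

\begin{lemma}
Suppose the advertiser is eligible and $c_j=1$ for all $j$.
Then it receives neither an impression nor a dummy with probability $e^{-1-(\sqrt e-1)s/2}<0.323$.
\end{lemma}
\begin{proof}
Here $\pi=1$, so $p=e^{-1/2}$ and $\kappa=\sqrt e-1$.
The advertiser is flagged exactly when it receives something in Phase~1.
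Fix $\Fo$, and let $\Lambda_0$ and $\Lambda_1$ be the total rates in Phase~2 when $F_i=0$ and $F_i=1$.
The integral in Lemma~\ref{lem:silent} vanishes, so $\Lambda_1=\eta=1-s$ by \eqref{eq:full}.
Lemma~\ref{lem:conserve} gives $p\Lambda_0+q\Lambda_1=1$, that is, $\Lambda_0=1+\kappa s$.
The probability of receiving nothing is $e^{-1/2}e^{-\Lambda_0/2}$.
\end{proof}

The proof never identifies where the additional rate $\kappa s$ comes from.
Conservation guarantees that the rate withheld from the advertiser when it is flagged is returned to it when it is unflagged.
We use the same reasoning for general bids.

\section{General Bids: An Overview}\label{sec:general}

\paragraph{Rates in the Second Phase.}
For $k\in\{0,1\}$, define the following functions of $\Fo$, where the rates are evaluated at $F_i=k$:
\[
\Lambda_k=\sum_jc_j\,y_j(F),\qquad a_k=\sum_jm(c_j)\,y_j(F),\qquad\nu_k=y_\bot(F).
\]
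Both $a_k$ and $\nu_k$ lie in $[0,\Lambda_k]$.
For an ineligible advertiser only $k=0$ occurs.
A bar denotes the expectation over $\Fo$.
Since $F_i$ is independent of $\Fo$, Lemma~\ref{lem:conserve} gives
\begin{equation}\label{eq:means}
p\Lambda_0+q\Lambda_1=1,\qquad p\bar a_0+q\bar a_1=u,\qquad p\bar\nu_0+q\bar\nu_1=\varepsilon.
\end{equation}

A flag may now be raised by an impression that does not exhaust the budget.
For an eligible advertiser we measure this by
\[
d=\sum_jm(c_j)h(c_j)\,y_j.
\]
For all $c\in[0,1]$ we have $h(c)=c-m(c)+m(c)h(c)$.
We also have $m(c)h(c)\le c/4$, because $(1-c)(2c-1)\le c^2/4$.
Therefore
\begin{equation}\label{eq:pi}
\pi=1-u+d,\qquad0\le d\le\min\{u,\tfrac14\}.
\end{equation}

\begin{lemma}\label{lem:saving}
For an eligible advertiser, there is a function $\sigma\in[0,s]$ of $\Fo$ such that $\Lambda_1=1-\sigma$ and $\Lambda_0=1+\kappa\sigma$.
Moreover,
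\[
\bar\sigma\ge s-\eta u,\qquad\bar a_1\le\eta(3u-d).
\]
\end{lemma}
\begin{proof}
Let $W(S)=\sum_jc_j(1-c_j)z_j(S)\in[0,1]$.
By Lemma~\ref{lem:silent} and \eqref{eq:full}, we have $\Lambda_1=1-\sigma$ for
\[
\sigma=\eta\cdot\E\Big[\int_0^\tau\big(1-W(S_t)\big)\,dt\Bigm|Q_i,\Fo\Big]\in[0,s].
\]
Then $\Lambda_0=1+\kappa\sigma$ by \eqref{eq:means}.
The event $Q_i$ is independent of $\Fo$, so averaging over $\Fo$ leaves us with expectations conditioned on $Q_i$ alone.
As $c(1-c)\le m(c)$, Lemma~\ref{lem:silent} gives $\E[W(S_t)\mid Q_i]\le e^tu$.
Since $\int_0^\tau e^t\,dt=1$, we get $\bar\sigma\ge\eta(\tau-u)=s-\eta u$.
In the same way, using $e^\tau=2$ and $h(c)\le c$,
\[
\bar a_1\le\eta\sum_jm(c_j)\big((1-c_j)+2\big)y_j\le\eta(3u-d).\qedhere
\]
\end{proof}

\paragraph{Rounding the Sizes.}
For the analysis only, we round the size $c$ of each impression received by the advertiser, independently of everything else.
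If $c\le\frac12$, it becomes $\frac12$ with probability $2c$, and $0$ otherwise.
If $c>\frac12$, it becomes $\frac12$ with probability $2(1-c)$, and $1$ otherwise.
The mean is preserved, and in both cases the impression becomes a \emph{half} with probability $2m(c)$.
Because $(1-Y)^+$ is convex, rounding can only increase the expected leftover.

Let $\widetilde R$ be the expected leftover after rounding when dummies are counted as real impressions.

\begin{lemma}\label{lem:formula}
For an eligible advertiser,
\[
\widetilde R=e^{-(1+u)/2}\cdot\E\Big[\Big(1+\frac{u-d+a_0}2\Big)e^{-(\Lambda_0+a_0)/2}+\frac d2\,e^{-(\Lambda_1+a_1)/2}\Big].
\]
\end{lemma}
\begin{proof}
Consider a phase with rates $r_j$, and let $\Lambda=\sum_jc_jr_j$ and $a=\sum_jm(c_j)r_j$.
The phase has length $\frac12$.
The numbers of halves and of ones are thus independent Poisson variables with means $a$ and $(\Lambda-a)/2$.
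An advertiser that starts the phase with leftover $1$ ends it with expected leftover $(1+\frac a2)e^{-(\Lambda+a)/2}$.
One that starts with leftover $\frac12$ ends it with $\frac12e^{-(\Lambda+a)/2}$.

Phase~1 has $\Lambda=1$ and $a=u$, and what the advertiser receives in it is independent of $\Fo$.
The number of halves that raise a flag has mean $d$, and an impression rounded to $0$ never raises a flag.
So there are three ways to have a positive leftover after Phase~1.
The advertiser may be unflagged with leftover $1$, unflagged with leftover $\frac12$, or flagged with leftover $\frac12$.
Their probabilities are $e^{-(1+u)/2}$ times $1$, $u-d$, and $d$, respectively.
Applying the first paragraph to Phase~2 in each case gives the formula.
\end{proof}

\paragraph{The Trade-off.}
Let $\psi(t)=(1+t)e^{-t}$.
If Phase~2 kept the rates of Phase~1, the formula would give $\widetilde R=e^{-1}\psi(u)$, which decreases with $u$.
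This is the gain from smaller bids.
On the other hand, the saving $s-\eta u$ guaranteed by Lemma~\ref{lem:saving} is largest when $u$ is small.
In Appendix~\ref{app:ratio} we show that the two gains together always suffice.

\begin{lemma}\label{lem:ratio}
A well classified eligible advertiser has $\widetilde R\le0.3445$.
\end{lemma}

It remains to remove the dummies and to handle ineligible advertisers.
Both steps are carried out in Appendix~\ref{app:dummy}.

\begin{lemma}\label{lem:dummy}
A well classified eligible advertiser has $R\le\widetilde R+0.64\,\varepsilon$.
\end{lemma}

\begin{lemma}\label{lem:ineligible}
A well classified ineligible advertiser has $R\le0.3445+0.6555\,\varepsilon$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:poisson}]
Lemmas~\ref{lem:ratio}, \ref{lem:dummy} and~\ref{lem:ineligible} verify the condition of Lemma~\ref{lem:account}.
The running time is established in Appendix~\ref{app:iid}.
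\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AA26} M.~Afshinmehr and A.~Ashuri. (Almost) tight bounds for weighted online stochastic matching. arXiv:2612.35387, 2026.
\bibitem{CHS24} Z.~Chen, Z.~Huang, and E.~Sun. Stochastic online correlated selection. In \emph{FOCS}, 2024.
\bibitem{CGPV25} F.~Chierichetti, M.~Giacchini, A.~Panconesi, and A.~Vattani. A new impossibility result for online bipartite matching problems. In \emph{ICALP}, 2025.
\bibitem{DH09} N.~R. Devanur and T.~P. Hayes. The AdWords problem: Online keyword matching with budgeted bidders under random permutations. In \emph{EC}, 2009.
\bibitem{DJK13} N.~R. Devanur, K.~Jain, and R.~D. Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. In \emph{SODA}, 2013.
\bibitem{DJSW19} N.~R. Devanur, K.~Jain, B.~Sivan, and C.~A. Wilkens. Near optimal online algorithms and fast approximation algorithms for resource allocation problems. \emph{J.~ACM}, 66(1), 2019.
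\bibitem{DSA12} N.~R. Devanur, B.~Sivan, and Y.~Azar. Asymptotically optimal algorithm for stochastic AdWords. In \emph{EC}, 2012.
\bibitem{DFM26} P.~D\"utting, M.~Feldman, and M.~Molina. Optimal online stochastic matching. arXiv:2610.19866, 2026.
\bibitem{FMMM09} J.~Feldman, A.~Mehta, V.~Mirrokni, and S.~Muthukrishnan. Online stochastic matching: Beating $1-1/e$. In \emph{FOCS}, 2009.
\bibitem{FM26} M.~Feldman and M.~Molina. Online weighted stochastic matching: Nearly tight bounds and separations. arXiv:2612.37654, 2026.
\bibitem{HPYZ26} Z.~Huang, K.~Patton, P.~Yang, and J.~Zhao. Online correlated exponential clocks. arXiv:2611.11133, 2026.
\bibitem{HS21} Z.~Huang and X.~Shu. Online stochastic matching, Poisson arrivals, and the natural linear program. In \emph{STOC}, 2021.
\bibitem{HZZ20} Z.~Huang, Q.~Zhang, and Y.~Zhang. AdWords in a panorama. In \emph{FOCS}, 2020.
\bibitem{KPV13} M.~Kapralov, I.~Post, and J.~Vondr\'ak. Online submodular welfare maximization: Greedy is optimal. In \emph{SODA}, 2013.
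\bibitem{KVV90} R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.
\bibitem{KMPS26} T.~Kesselheim, M.~Molinaro, K.~Patton, and S.~Singla. Online algorithms via minimax and posterior matching. arXiv:2608.01616, 2026.
\bibitem{LP17} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{MGS12} V.~H. Manshadi, S.~Oveis Gharan, and A.~Saberi. Online stochastic matching: Online actions based on offline statistics. \emph{Math.\ Oper.\ Res.}, 37(4), 2012.
\bibitem{MSVV07} A.~Mehta, A.~Saberi, U.~V. Vazirani, and V.~V. Vazirani. AdWords and generalized online matching. \emph{J.~ACM}, 54(5), 2007.
\bibitem{PZ26} D.~Panigrahi and I.~Zhang. The competitive ratio of online budgeted allocation is strictly smaller than $1-1/e$. arXiv:2610.41136, 2026.
\bibitem{TWW22} Z.~G. Tang, J.~Wu, and H.~Wu. (Fractional) online stochastic matching via fine-grained offline statistics. In \emph{STOC}, 2022.
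\bibitem{Xu26} Xu. Online stochastic matching: Balanced flows and improved integral-rate bounds. arXiv:2612.22276, 2026.
\end{thebibliography}

\appendix

\section{Missing Proofs in Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:rates}]
In Phase~1, each impression of type $j\in J$ goes to $i$ independently with probability $\E[x_{ij}(S+j)]$.
By the Mecke equation, the resulting rate is
\[
\lambda_j\E[x_{ij}(S+j)]=\E[N_j(S)x_{ij}(S)]=y_{ij}.
\]
The processes of different pairs $(i,j)$ are independent by Poisson splitting, and the dummy processes are independent by construction.
Hence the events that raise flags form independent Poisson processes of rates $\pi_i$ on $[0,\frac12]$.
This proves the claims on $F$.

Given Phase~1, each impression in Phase~2 is assigned independently, by a rule that depends only on its type and on $F$.
Let $\rho_{ij}(t)$ be the probability, given $F$, that an extra impression $(j,t)$ gets label $i$.
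The Poisson process that feeds the pool is independent of $F$ and of the clocks, and the pool process treats the extra impression like any other.
The Mecke equation gives
\[
\E[M_{ij}\mid F]=\lambda_j\int_{-1}^{\tau}\rho_{ij}(t)\,dt.
\]
The algorithm assigns type $j$ to $i$ at rate $\lambda_j\cdot\eta\int_{-1}^\tau\rho_{ij}(t)\,dt$, which is $y_{ij}(F)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stationary}]
The pairs formed by the flag and the clock of an advertiser are independent across advertisers.
The clock of $i$ is silent with probability $q_i+(\frac12-q_i)=\frac12=e^{-\tau}$.
Otherwise it is a unit-rate Poisson process conditioned on being nonempty.
Thus it is a unit-rate Poisson process on $[0,\tau]$.

Consequently, $(S_t)$ is a continuous-time Markov chain.
Type $j$ enters at rate $\lambda_j$.
By the first two rules of Definition~\ref{def:pool}, each impression of type $j$ in a pool $S$ leaves at rate
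\[
\sum_i(1-c_{ij})x_{ij}(S)+\Big(1-\sum_ix_{ij}(S)\Big)+\sum_ic_{ij}x_{ij}(S)=1.
\]
The type counts are therefore independent $M/M/\infty$ queues, whose stationary laws are Poisson with means $\lambda_j$.
The initial pool has this law.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conserve}]
Condition on the flags and the clocks of all advertisers other than $i$.
The clock of $i$ is still a unit-rate Poisson process, and the pool just before time $t$ is independent of its rings in $[t,\tau]$.
While the pool is $S$, the first rule gives label $i$ to type $j$ at rate $(1-c_{ij})z_{ij}(S)$, and the second rule does so at rate $c_{ij}z_{ij}(S)$.
This includes $j=\bot$, since $c_{i\bot}=1$.
The third rule contributes $z_{ij}(S_\tau)$ in expectation.
Averaging over the other clocks, we obtain
\[
\E[y_{ij}(F)\mid\Fo]=\eta\cdot\E\Big[\int_0^\tau z_{ij}(S_t)\,dt+z_{ij}(S_\tau)\Bigm|\Fo\Big].
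\]
By Lemma~\ref{lem:stationary}, the expectation of the right-hand side is $\eta(\tau+1)y_{ij}=y_{ij}$.
For the second claim, multiply the identity by $c_{ij}$, sum over $j$, and apply \eqref{eq:full}, which holds for every pool.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:silent}]
The pool process depends on $F_i$ only through the clock of $i$, and $F_i=1$ forces this clock to be silent.
So its law given $F_i=1$ and $\Fo$ equals its law given $Q_i$ and $\Fo$.
On $Q_i$, only the first and third rules produce label $i$, which gives the formula.

Let $Q_{i,t}$ be the event that the clock of $i$ has no ring in $[0,t]$.
It has probability $e^{-t}$.
The rings after time $t$ are independent of the pair $(S_t,Q_{i,t})$.
Since $z_{ij}\ge0$, Lemma~\ref{lem:stationary} gives
\[
\E[z_{ij}(S_t)\mid Q_i]=\E[z_{ij}(S_t)\mid Q_{i,t}]\le e^t\E[z_{ij}(S_t)]=e^t\,y_{ij}.\qedhere
\]
\end{proof}

\section{Missing Proofs in Section~\ref{sec:general}}

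\subsection{Dummies and Ineligible Advertisers}\label{app:dummy}

The function $\psi(t)=(1+t)e^{-t}$ is decreasing and at most $1$ for $t\ge0$, and it is concave on $[0,1]$.
By convexity in $\nu$, we have
\begin{equation}\label{eq:chord}
e^{-(\Lambda-\nu)/2}\le e^{-\Lambda/2}+\frac{1-e^{-\Lambda/2}}{\Lambda}\,\nu\qquad\text{for }0\le\nu\le\Lambda.
\end{equation}
The coefficient of $\nu$ decreases with $\Lambda$.
It is always at most $\frac12$, and it is at most $1-e^{-1/2}<0.394$ when $\Lambda\ge1$.

\begin{proof}[Proof of Lemma~\ref{lem:dummy}]
We repeat the calculation of Lemma~\ref{lem:formula}, counting real impressions only.
In Phase~2 this replaces $\Lambda_k$ by $\Lambda_k-\nu_k$ and leaves $a_k$ unchanged.

The outcomes with no dummy in Phase~1 contribute the formula of Lemma~\ref{lem:formula} with this replacement.
Recall that $\Lambda_0\ge1$.
By \eqref{eq:chord} and $\psi\le1$, their contribution is at most
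\[
\widetilde R+e^{-1/2}\Big(0.394\,\bar\nu_0+\frac d4\,\bar\nu_1\Big).
\]
With probability $1-e^{-\varepsilon/2}$, independently of the real impressions, there is a dummy in Phase~1.
The advertiser is then flagged because $h(1)=1$.
Since $\Lambda_1\ge\eta$, these outcomes contribute
\[
(1-e^{-\varepsilon/2})\,e^{-(1-\varepsilon)/2}\,\E\Big[\psi\Big(\frac{u+a_1}2\Big)e^{-(\Lambda_1-\nu_1)/2}\Big]
\le e^{-1/2}(e^{\varepsilon/2}-1)\Big(e^{-\eta/2}+\frac{\bar\nu_1}2\Big).
\]

We now add the two bounds.
As $\varepsilon\le0.3$, we have $e^{\varepsilon/2}-1\le0.54\,\varepsilon\le0.162$.
The coefficient of $\bar\nu_0$ is at most $0.394\,p$, because $p\ge e^{-1/2}$.
Since $d\le\frac14$, the coefficient of $\bar\nu_1$ is at most $\frac12e^{-1/2}(0.125+0.162)<0.088$.
This is less than $0.394\,q$, because $\pi\ge1-u\ge0.57$ implies $q>0.247$.
The remaining term is at most $0.54\,e^{-(1+\eta)/2}\varepsilon\le0.244\,\varepsilon$.
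By \eqref{eq:means},
\[
R\le\widetilde R+0.394\,(p\bar\nu_0+q\bar\nu_1)+0.244\,\varepsilon\le\widetilde R+0.64\,\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ineligible}]
An ineligible advertiser is never flagged.
By \eqref{eq:means}, we have $\Lambda_0=1$ for every $\Fo$, as well as $\bar a_0=u$ and $\bar\nu_0=\varepsilon$.
We round the sizes and count real impressions only.
Using \eqref{eq:chord}, $\psi\le1$, and the concavity of $\psi$ on $[0,1]$, we get
\[
R\le e^{-(1-\varepsilon)/2}\,\E\Big[\psi\Big(\frac{u+a_0}2\Big)e^{-(1-\nu_0)/2}\Big]
\le e^{\varepsilon/2}\Big(e^{-1}\psi(u)+(e^{-1/2}-e^{-1})\,\varepsilon\Big).
\]
For fixed $u$, the last expression is convex in $\varepsilon$, and it is at most $1$ at $\varepsilon=1$.
It thus suffices to compare it with $0.3445+0.6555\,\varepsilon$ at the left end of the range of $\varepsilon$.
In the case $\varepsilon\ge0.2$, its value at $0.2$ is less than $0.46$, while $0.3445+0.6555\cdot0.2>0.47$.
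In the case $u\ge0.41$, its value at $0$ is at most $1.41\,e^{-1.41}<0.3443$.
\end{proof}

\subsection{Lower Bound of the Competitive Ratio}\label{app:ratio}

In this subsection the advertiser is eligible and $u\le0.43$.
Let $w=u-d\in[0,u]$.
By \eqref{eq:pi}, we have $\kappa=e^{(1-w)/2}-1$.
This is a convex function of $w$.
Its tangent at $0$ and its values at $0$ and $0.43$ give
\begin{equation}\label{eq:kappa}
0.648-0.825\,w\le\kappa\le0.649-0.74\,w.
\end{equation}
Define
\[
K=\frac{1-e^{-\kappa s/2}}s,\qquad
\chi(a)=1+\frac w2-\Big(1+\frac{w+a}2\Big)e^{-a/2}=\int_0^a\frac{w+t}4\,e^{-t/2}\,dt.
\]
The function $\chi$ is nonnegative, and it is convex on $[0,2-w]$.
This interval contains all values of $a_0$, since $a_0\le\Lambda_0\le1+\kappa s<1.27$.

We first bound $\widetilde R$ in terms of averages over $\Fo$.

\begin{lemma}\label{lem:linear}
We have $e^{1+u/2}\widetilde R\le1+\frac u2-C\bar\sigma-A$, where
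\[
C=\Big(1+\frac w2\Big)K-0.278\,d,\qquad A=0.875\,\chi(\bar a_0)+0.196\,d\,\bar a_1.
\]
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:saving} and~\ref{lem:formula},
\[
e^{1+u/2}\widetilde R=\E\Big[\Big(1+\frac w2\Big)e^{-\kappa\sigma/2}-\chi(a_0)\,e^{-\kappa\sigma/2}+\frac d2\,e^{\sigma/2}e^{-a_1/2}\Big].
\]
Recall that $\sigma\in[0,s]$ and $a_1\in[0,1]$.
Bounding each exponential by its chord, we have
\[
e^{-\kappa\sigma/2}\le1-K\sigma,\qquad
e^{\sigma/2}e^{-a_1/2}\le(1+0.555\,\sigma)(1-0.393\,a_1)\le1+0.555\,\sigma-0.393\,a_1.
\]
For the middle term, $e^{-\kappa\sigma/2}\ge e^{-0.649s/2}>0.875$, and $\E[\chi(a_0)]\ge\chi(\bar a_0)$ by Jensen's inequality.
Summing up and using $w+d=u$ proves the lemma.
\end{proof}

The term $C\bar\sigma$ is the gain from rerouting, and $A$ is the gain from smaller bids in Phase~2.
We bound them separately.

\begin{lemma}\label{lem:C}
$C\bar\sigma\ge(0.296-0.278\,u)(0.409-0.591\,u)$.
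\end{lemma}
\begin{proof}
As a function of $w$, the quantity $K$ has derivative $-\frac14(1+\kappa)e^{-\kappa s/2}$.
Since $(1+\kappa)s/2<1$, the expression $(1+\kappa)e^{-\kappa s/2}$ increases with $\kappa$, and so it decreases with $w$.
Thus $K$ is convex in $w$.
At $w=0.35$, its value is $0.18466\ldots$ and its derivative is $-0.3198\ldots$.
The tangent there gives $K\ge0.296-0.32\,w$.
Substituting $d=u-w$ and using $w\le0.43$, we get
\[
C\ge0.296-0.278\,u+0.106\,w-0.16\,w^2\ge0.296-0.278\,u>0.
\]
Finally, Lemma~\ref{lem:saving} gives $\bar\sigma\ge s-\eta u\ge0.409-0.591\,u>0$.
\end{proof}

\begin{lemma}\label{lem:A}
$A\ge0.189\,uv+0.094\,v^2$, where $v=(u-0.112)^+$.
\end{lemma}
\begin{proof}
By \eqref{eq:means}, we have $\bar a_0=u-\kappa(\bar a_1-u)$.
By Lemma~\ref{lem:saving},
\[
\bar a_1-u\le(2\eta-1)u+\eta w\le0.079+0.591\,w.
\]
The quadratic $(0.649-0.74\,w)(0.079+0.591\,w)$ has maximum less than $0.112$.
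Hence $\bar a_0\ge v$ by \eqref{eq:kappa}.

Next, the density proportional to $w+t$ on $[0,a]$ has mean at most $2a/3$.
By Jensen's inequality, $\chi(a)\ge e^{-a/3}(wa/4+a^2/8)$.
As $0.875\,e^{-0.43/3}>0.758$, it follows that
\begin{equation}\label{eq:chi}
0.875\,\chi(a)\ge0.189\,wa+0.094\,a^2\qquad\text{for }0\le a\le0.43.
\end{equation}

Suppose first that $\bar a_1\ge u$.
Then $\bar a_0\le u\le\bar a_1$, and \eqref{eq:chi} gives
\[
A\ge0.189\,w\bar a_0+0.094\,\bar a_0^2+0.196\,d\,\bar a_0\ge0.189\,uv+0.094\,v^2.
\]

Now suppose that $\bar a_1<u$.
We bound $\chi$ from below by its tangent at $u$.
Since $0.875\,\chi'(u)\ge0.875\cdot\frac u4e^{-0.215}\ge0.176\,u$, we obtain
\[
A\ge0.189\,wu+0.094\,u^2+0.176\,u\kappa(u-\bar a_1)+0.196\,d\,\bar a_1.
\]
The right-hand side is affine in $\bar a_1\in[0,u]$.
At $\bar a_1=u$, it is at least $0.283\,u^2$.
At $\bar a_1=0$, by \eqref{eq:kappa}, it is at least $0.208\,u^2+wu(0.189-0.146\,u)\ge0.208\,u^2$.
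So $A\ge0.208\,u^2$.
Since $u\le0.43$ implies $v\le0.74\,u$, we have $0.189\,uv+0.094\,v^2\le0.192\,u^2\le A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
We compare the bound of Lemma~\ref{lem:linear} with
\begin{equation}\label{eq:target}
0.3445\,e^{1+u/2}\ge0.9364+0.4682\,u+0.117\,u^2.
\end{equation}
If $u\le0.112$, Lemmas~\ref{lem:linear}, \ref{lem:C} and~\ref{lem:A} give $e^{1+u/2}\widetilde R\le0.879+0.789\,u$.
This is below the right-hand side of \eqref{eq:target} on $[0,0.112]$.

If $u\ge0.112$, the same lemmas give
\[
e^{1+u/2}\widetilde R\le0.8778+0.8309\,u-0.4472\,u^2.
\]
The right-hand side of \eqref{eq:target} exceeds this by $0.0586-0.3627\,u+0.5642\,u^2$.
The difference is positive for all $u$, because $0.3627^2<0.1316<0.1322<4\cdot0.0586\cdot0.5642$.
\end{proof}

\section{Running Time and I.I.D.\ Arrivals}\label{app:iid}

\paragraph{Running Time.}
The algorithm refers to the expectations $\varepsilon_i$ and $q_i$, but it can be implemented exactly without computing them.
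To generate the dummies of $i$, run a unit-rate Poisson process and keep each point with probability $z_{i\bot}(S)$, where $S$ is a fresh sample.

For an ineligible advertiser, the probability $(\frac12-q_i)/p_i$ equals $\frac12$.
For an eligible one, draw a Poisson number of fresh samples with mean $\tau$.
Keep each sample $S$ with probability $1-\frac1{2\tau}\sum_jh(c_{ij})z_{ij}(S)$, which lies in $[0,1]$ because $2\tau>1$.
The number of samples kept is Poisson with mean $\tau-\pi_i/2$.
It is positive with probability $1-\frac1{2p_i}=(\frac12-q_i)/p_i$, as required.

A run of the pool process has $O(1+|I|+\sum_{j\in J}\lambda_j)$ events in expectation, and each event requires solving one linear program.
There is at most one run per arriving impression.
The expected running time is therefore polynomial.

\begin{proof}[Proof of Theorem~\ref{th:iid}]
We use the standard Poissonization argument; see, e.g.,~\cite{HS21,FM26}.
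Let $\OPT_k$ be the expected value of the linear program on $k$ i.i.d.\ impressions.
Restricting an optimal solution to a uniformly random subset of the impressions shows that $\OPT_k/k$ is non-increasing in $k$.

Let $\gamma=n^{-1/3}$.
Draw a Poisson process of rate $\mu=(1-\gamma)n$ on $[0,1]$, and let $N$ be its number of points.
Give the $k$-th impression the $k$-th point as its arrival time, and discard impressions beyond the $N$-th.
Run \alg\ with $\lambda_j$ equal to $\mu$ times the probability of type $j$.
If $N>n$, imagine that $N-n$ further impressions arrive, so that the input is exactly Poisson.
By Chebyshev's inequality,
\[
\frac1n\E[N\cdot\mathbf 1(N>n)]=\frac\mu n\Pr[N\ge n]\le\frac1{\gamma^2n}=\gamma.
\]
Hence the benchmark of the Poisson instance is
\[
\E[\OPT_N]\ge\frac{\E[N\cdot\mathbf 1(N\le n)]}n\,\OPT_n\ge(1-2\gamma)\OPT_n.
\]
The imagined impressions matter only when $N>n$.
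The expected revenue on that event is at most $\E[\OPT_N\cdot\mathbf 1(N>n)]\le\gamma\,\OPT_n$.
By Theorem~\ref{th:poisson}, the actual expected revenue is at least $\big(0.655(1-2\gamma)-\gamma\big)\OPT_n\ge(0.655-3\gamma)\OPT_n$.
\end{proof}

\end{document}
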